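\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\re}{Re}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Omegabad}{\Omega^{\mathrm{bad}}}

\begin{document}
\title[Pure point spectrum for almost every frequency]
{A short proof of pure point spectrum\\ for weakly regular Floquet Hamiltonians}
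\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Floquet Hamiltonian $-i\partial_t+H+V(\omega t)$, where $H$ has
discrete spectrum $\{h_m\}$ with multiplicities $M_m$, and $V$ is bounded,
Hermitian and $2\pi$-periodic. Assume that the series
$\sum M_mM_n(h_m-h_n)^{-\sigma}$, taken over the pairs with $h_m-h_n$ above some
positive threshold, converges. Under a slightly stronger assumption, Duclos, Lev,
\v{S}\v{t}ov\'\i\v{c}ek and Vittot proved by the KAM method that the spectrum is
pure point for a large set of frequencies $\omega$ if $V$ is small and has
regularity $r>\sigma+\frac12$ in time. We give a short elementary proof of their
theorem, in which no operator is diagonalised. The proof also gives more: if
$r>\sigma$, the spectrum is pure point for almost every $\omega>0$, whatever the
size of $V$.
\end{abstract}
\maketitle

\section{Introduction}

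A periodically driven quantum system is regarded as stable if its trajectories
are precompact. This happens exactly when the evolution operator over one period
has pure point spectrum \cite{EV}, or, equivalently, when the Floquet Hamiltonian
does \cite{Howland,Yajima}. The eigenvalues of the unperturbed Floquet Hamiltonian
are typically dense in the real line, so one faces a problem of small divisors.

The usual way to solve it is the quantum KAM method. Bellissard \cite{Bellissard}
introduced it for the analytic pulsed rotor, and it was carried over to finitely
differentiable perturbations by Combescure \cite{Combescure} and by Duclos and
\v{S}\v{t}ov\'\i\v{c}ek \cite{DS}. The theorem of Duclos, Lev,
\v{S}\v{t}ov\'\i\v{c}ek and Vittot \cite{DLSV}, surveyed in \cite{DLSV2}, needs
much less regularity and admits unbounded multiplicities. In all these results the
perturbation is small and a set of frequencies of positive measure is discarded.
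Adiabatic methods \cite{Howland2,Nenciu,Joye} have neither restriction, but they
exclude only the absolutely continuous spectrum.

A second approach comes from Anderson localisation. It combines the multiscale
analysis of Fr\"ohlich and Spencer \cite{FS} with the elimination of double
resonances \cite{FMSS,vDK} through estimates of Wegner type \cite{Wegner}. It has
been applied to weakly perturbed Floquet Hamiltonians in \cite{SW,BW,Wang} and to
hopping with power-law decay in \cite{Shi}. Recently Shi and Wen \cite{ShiWen}
proved localisation at all couplings for a different operator, the
nearest-neighbour lattice model associated with the kicked rotor.

In this paper we reprove the theorem of \cite{DLSV}. After Fourier expansion in
time, the Floquet Hamiltonian acts on sequences indexed by $\Z$, and the argument
has three steps. First, for almost every frequency, two long, well separated
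intervals of $\Z$ on the same scale cannot carry approximate eigenvectors with the
same energy. Second, it follows by induction that every distant interval contains
a point at which an approximate eigenvector can be cut off with a very small
error. Third, cutting at these points turns spectrally almost every energy into an
eigenvalue. The only tools are Schur's test, Weyl's inequality for Hermitian
matrices, the spectral theorem and the Borel--Cantelli lemma.

Several of the ideas are borrowed. The induction on scales and the exclusion of
double resonances come from the papers just cited, and moving finite-volume
eigenvalues by means of the frequency is a known device, see for instance
\cite{Wang}. Approximate eigenvectors replace Green's functions in the multiscale
analysis of Elgart and Klein \cite{EK}. Decoupling a one-dimensional problem at
suitable places goes back at least to \cite{SimonSpencer,Howland2}. What we have
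not seen elsewhere is the inequality \eqref{cut} that carries our induction, and
the resulting statement for almost every frequency, Theorem~\ref{Strong}.

Section~\ref{Sec:Main} contains the statements and two examples. The parameters
are fixed in Section~\ref{Sec:Scales}. The three steps occupy
Sections~\ref{Sec:Freq}--\ref{Sec:Energies} and are put together in
Section~\ref{Sec:Proof}. Section~\ref{Sec:Remarks} compares the argument with the
KAM proof.

\section{Main theorem}\label{Sec:Main}

Let $H=\sum_{m\in\N}h_mQ_m$ be the spectral decomposition of a self-adjoint
operator with discrete spectrum in a separable Hilbert space $\HH$. Thus the $h_m$
are distinct, $|h_m|\to\infty$, and $M_m=\dim\Ran Q_m<\infty$. Put
$\Delta_{mn}=h_m-h_n$. Let $V(t)$ be a measurable, uniformly bounded,
$2\pi$-periodic family of Hermitian operators in $\HH$. For $\omega>0$ and
$T=2\pi/\omega$, the Floquet Hamiltonian is the self-adjoint operator
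\[
\bF=\bK+\bV\quad\text{in }L^2([0,T],\HH),\qquad \Dom\bF=\Dom\bK,
\]
where $\bK=-i\partial_t+H$ with periodic boundary conditions and $\bV$ is
multiplication by $V(\omega t)$.

Expanding in the functions $T^{-1/2}e^{ik\omega t}$, we identify
$L^2([0,T],\HH)$ with $\KK=\ell^2(\Z,\HH)$. Then
\[
(\bK\psi)_k=(k\omega+H)\psi_k,\quad
(\bV\psi)_k=\sum_{l\in\Z}V_{k-l}\psi_l,\quad
V_k=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}V(t)\,dt,
\]
and neither $\KK$ nor $\bV$ depends on $\omega$. We write $V_{knm}=Q_nV_kQ_m$.
For $A\subset\Z$, the operator $P_A$ is the orthogonal projector onto the
sequences supported in $A$. It commutes with $\bK$ and therefore preserves
$\Dom\bF$. The Lebesgue measure of a set $\Omega\subset\R$ is denoted by
$|\Omega|$.

The theorem to be proved is the following.

\begin{thm}[Duclos, Lev, \v{S}\v{t}ov\'\i\v{c}ek, Vittot]\label{Main}
Let $J>0$ and $\Omega_0=[\frac89J,\frac98J]$. Suppose that
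$\Delta_0=\inf_{m\ne n}|\Delta_{mn}|>0$ and that, for some $\sigma>0$,
\[
\sum_{\Delta_{mn}>J/2}\frac{\mu_{mn}}{(\Delta_{mn})^{\sigma}}<\infty,
\qquad \mu_{mn}=(\min\{M_m,M_n\})^{1/2}M_mM_n .
\]
Given $r>\sigma+\frac12$, there are positive constants
$\epsilon_\star(r,\Delta_0,J)$ and $\delta_\star(\sigma,r,J)$, independent of $V$,
such that whenever
\[
\epsilon_V=\sup_{n\in\N}\sum_{k\in\Z}\sum_{m\in\N}\|V_{knm}\|\max\{|k|^r,1\}
<\min\Big\{\epsilon_\star,\frac{|\Omega_0|}{\delta_\star}\Big\},
\]
the spectrum of $\bK+\bV$ is pure point for all $\omega$ in a measurable set
$\Omega_\infty\subset\Omega_0$ with
$|\Omega_\infty|\ge|\Omega_0|-\delta_\star\epsilon_V$.
\end{thm}

We obtain it from a stronger statement.

\begin{thm}\label{Strong}
Let $r>\sigma>0$. Suppose that, for some $D>0$,
\begin{equation}\label{H}
\sum_{\Delta_{mn}>D}\frac{M_mM_n}{(\Delta_{mn})^{\sigma}}<\infty,
\end{equation}
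and that, for some $\epsilon>0$ and all disjoint nonempty sets $A,B\subset\Z$,
\begin{equation}\label{V}
\|\bV\|\le\epsilon,\qquad \|P_A\bV P_B\|\le\epsilon\,\dist(A,B)^{-r}.
\end{equation}
Then the spectrum of $\bK+\bV$ is pure point for almost every $\omega>0$.
\end{thm}

\begin{rems*}
1) The number $\epsilon$ need not be small. We check in Section~\ref{Sec:Proof}
that \eqref{V} holds whenever $\epsilon_V<\infty$. The weight $M_mM_n$ in place of
$\mu_{mn}$ already appears in \cite{DLSV2}.

2) Condition \eqref{V} also holds if $V$ belongs to the H\"older class $C^r$ with
respect to the operator norm. Indeed, by Jackson's approximation theorem $V$ is
then uniformly within $\const\cdot\ell^{-r}$ of a trigonometric polynomial of
degree less than $\ell$. Such a polynomial does not connect sets at distance
$\ell$.
\end{rems*}

The two models of \cite{DLSV} illustrate the gain. In the first,
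$H=-\partial_x^2$ on $[0,1]$ with Dirichlet conditions and $V(t)=z(t)x^2$.
Condition \eqref{H} holds for every $\sigma>1$. Hence any real periodic $z\in C^r$
with $r>1$ gives pure point spectrum for almost every $\omega$, whereas
\cite{DLSV} treats small $z\in C^3$.

In the second, $-H$ is the Laplace--Beltrami operator on the sphere $S^d$ and
$V(t)$ is multiplication by a real function $v(t,\cdot)$. Here $M_m=O(m^{d-1})$
and $\Delta_{mn}\ge m(m-n)$ for $m>n$, so \eqref{H} holds for $\sigma>2d-1$. It
therefore suffices that $t\mapsto v(t,\cdot)\in L^\infty(S^d)$ be of class
$C^{2d}$. No regularity in space is needed.

\section{Choice of the scales}\label{Sec:Scales}

From now on we assume \eqref{H} and \eqref{V}. We fix a compact set of frequencies
$\Omega=[\omega_1,\omega_2]$ with $\omega_1>0$, and an exponent $\tau$ with
$\sigma<\tau<r$. For $s=0,1,2,\dots$ put
\[
L_s=12^sL_0,\qquad \alpha_s=12^{-rs}\epsilon,\qquad \eta_s=12^{-\tau s}\eta_0,
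\]
\[
\gamma_s=(\alpha_s\eta_s)^{1/2},\qquad
\theta_s=\frac{\alpha_s}{\gamma_s}=\frac{\gamma_s}{\eta_s}.
\]
The number $\alpha_s$ will be the error of a cut on the scale $L_s$, and $\eta_s$
the threshold for resonance. Since $\tau<r$, the sequence
$\theta_s=(\alpha_s/\eta_s)^{1/2}$ decreases geometrically. We first choose
$\eta_0$, and then the integer $L_0$, so large that
\begin{equation}\label{choice}
\sum_{s\ge0}\theta_s\le\frac{12^{-r}}{24},\qquad
L_0^{\,r}\ge4\cdot12^r,\qquad
\omega_1L_0\ge D+2\eta_0+2\epsilon .
\end{equation}
In particular $\theta_s\le\frac1{24}$. The symbol $\const$ stands for numbers
independent of $s$.

Intervals of Fourier indices, such as $[a,b]$ or $(a,b]$, are understood to be
finite sets of consecutive integers.

\begin{defn*}
Let $E\in\R$ and $\eta>0$. An interval $I$ is \emph{$(E,\eta)$-resonant} if some
unit vector $\xi\in\Dom\bF$ supported in $I$ satisfies $\|(\bF-E)\xi\|<\eta$.
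A \emph{double resonance} of order $s$ at the energy $E$ is a pair of
$(E,\eta_s)$-resonant intervals $I,I'$ with
\begin{equation}\label{geometry}
\min I'-\max I\ge2L_s,\qquad \max I'-\min I\le63L_s .
\end{equation}
\end{defn*}

Since $\bF$ is self-adjoint, an interval $I$ which is not $(E,\eta)$-resonant
satisfies
\begin{equation}\label{nonres}
\eta\|\xi\|\le\|(\bF-z)\xi\|
\quad\text{if }\xi\in\Dom\bF,\ P_I\xi=\xi,\ \re z=E .
\end{equation}

Only the following pairs of levels will contribute to double resonances of order
$s$:
\[
\PP_s=\{(m,n);\ D<\Delta_{mn}<127\,\omega_2L_s\}.
\]
By \eqref{H} this set is finite, and
\begin{equation}\label{count}
\sum_{(m,n)\in\PP_s}M_mM_n\le\const L_s^{\,\sigma}.
\end{equation}

\section{Frequencies without double resonances}\label{Sec:Freq}

We use Weyl's inequality \cite[\S III.2]{Bhatia} in the following form. If $X$ and
$Y$ are Hermitian matrices with $c_1\le Y-X\le c_2$, then their increasingly
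ordered eigenvalues satisfy $c_1\le\lambda_j(Y)-\lambda_j(X)\le c_2$ for all $j$.

\begin{lem}\label{Wegner}
Let $\Omegabad_s$ be the set of $\omega\in\Omega$ for which a double resonance of
order $s$ occurs at some real energy. If $2\eta_s\le\omega_1$, then
\[
|\Omegabad_s|\le\const L_s^{\,\sigma}\eta_s .
\]
\end{lem}

\begin{proof}
Write $L=L_s$ and $\eta=\eta_s$. For $p\in\N$ let $\HH_p$ be the range of
$Q_1+\dots+Q_p$. Let $\Omegabad_{s,p}\subset\Omegabad_s$ consist of the
frequencies for which the two vectors witnessing a double resonance can be taken
with values in $\HH_p$. These sets are open in $\Omega$ and increase with $p$.
Their union is $\Omegabad_s$, because $(Q_1+\dots+Q_p)\xi\to\xi$ in the graph norm
of $\bK$. So it suffices to estimate $|\Omegabad_{s,p}|$ uniformly in $p$.

Let $\lambda_i(\omega)$ and $\lambda'_j(\omega)$ be the increasingly ordered
eigenvalues of the matrices obtained by compressing $\bF$ to
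\[
\ell^2([-63L,0],\HH_p)\quad\text{and}\quad\ell^2([L,63L],\HH_p),
\]
respectively. These matrices are defined for all real $\omega$. Put
$f_{ij}=\lambda'_j-\lambda_i$, and let $Z(\omega)$ be the number of pairs $(i,j)$
with $|f_{ij}(\omega)|<2\eta$.

We first show that $Z>L$ on $\Omegabad_{s,p}$. Let $I,I'$ be a double resonance at
$E$, witnessed by vectors with values in $\HH_p$. The shift
$(S\psi)_k=\psi_{k+1}$ satisfies
\[
(\bF-E+l\omega)S^l=S^l(\bF-E),\qquad l\in\Z .
\]
By \eqref{geometry}, each of the $L+1$ integers $l\in[\max I,\max I+L]$ gives
$I-l\subset[-63L,0]$ and $I'-l\subset[L,63L]$. Applying $S^l$ to the two vectors,
we see that each of the two matrices has an eigenvalue at distance less than
$\eta$ from $E-l\omega$. Since $2\eta\le\omega$, different values of $l$ produce
different pairs of eigenvalues. Hence $Z(\omega)>L$.

Next we estimate the integral of $Z$. The frequency enters the matrices only
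through the diagonal term $k\omega$, so Weyl's inequality gives
\begin{equation}\label{slope}
L\le\frac{f_{ij}(\omega')-f_{ij}(\omega)}{\omega'-\omega}\le126L
\qquad\text{for }\omega\ne\omega'.
\end{equation}
Thus $|f_{ij}|<2\eta$ holds on a set of measure at most $4\eta/L$.

At $\omega=0$ both matrices are compressions of $H+\bV$. By Weyl's inequality
again, we can attach levels $m=m(i)$ and $n=n(j)$ to the indices so that
\[
|\lambda_i(0)-h_m|\le\epsilon,\qquad|\lambda'_j(0)-h_n|\le\epsilon ,
\]
with each $m$ used at most $64LM_m$ times and each $n$ at most $64LM_n$ times. If
$|f_{ij}(\omega)|<2\eta$ for some $\omega\in\Omega$, then \eqref{slope} with
$\omega'=0$ yields
\[
L\omega-2\eta-2\epsilon<\Delta_{mn}<126L\omega+2\eta+2\epsilon ,
\]
and so $(m,n)\in\PP_s$ by \eqref{choice}. In view of \eqref{count},
\[
L\,|\Omegabad_{s,p}|\le\int_\Omega Z(\omega)\,d\omega
\le\frac{4\eta}{L}\,(64L)^2\sum_{(m,n)\in\PP_s}M_mM_n
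\le\const L^{1+\sigma}\eta .\qedhere
\]
\end{proof}

\begin{prop}\label{Good}
Almost every $\omega\in\Omega$ has the following property. For each bounded
interval $\WW\subset\R$ there is an $R$ such that all double resonances at
energies $E\in\WW$, of all orders, lie in $[-R,R]$.
\end{prop}

\begin{proof}
Since $\tau>\sigma$, we have $\sum_sL_s^\sigma\eta_s<\infty$. By
Lemma~\ref{Wegner} and the Borel--Cantelli lemma, for almost every $\omega$ only
finitely many orders $s$ occur. It remains to confine the double resonances of one
fixed order $s$.

Let $I,I'$ be one of them, at $E\in\WW$. The two unit vectors in the definition
satisfy $\|(\bK-E)\xi\|<\eta_s+\epsilon$. Hence there are $k\in I$, $k'\in I'$ and
levels $m,n$ with
\[
|k\omega+h_m-E|<\eta_s+\epsilon,\qquad|k'\omega+h_n-E|<\eta_s+\epsilon .
\]
Thus $|\Delta_{mn}-(k'-k)\omega|<2\eta_s+2\epsilon$, and \eqref{geometry} and
\eqref{choice} show that $(m,n)$ lies in the finite set $\PP_s$. The first of the
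displayed inequalities now bounds $|k|$ independently of $I$, $I'$ and $E$.
Finally, $I\cup I'$ lies within distance $63L_s$ of $k$.
\end{proof}

In the next two sections we fix a frequency $\omega$ with this property, a bounded
interval $\WW$ and the corresponding number $R$.

\section{Construction of the cuts}\label{Sec:Cuts}

In this section $E\in\WW$ is fixed, $z$ denotes an arbitrary complex number with
$\re z=E$, and $\psi$ an arbitrary vector in $\Dom\bF$. The error made by cutting
a vector between the sites $a$ and $a+1$ is measured by the commutator
\[
\Phi_a=[\bF,P_{\le a}]=P_{>a}\bV P_{\le a}-P_{\le a}\bV P_{>a}.
\]
The two terms act on orthogonal subspaces and have orthogonal ranges, so
$\|\Phi_a\|\le\epsilon$. Put $\beta_s=3\sum_{t<s}\theta_t^2$. Then $\beta_0=0$,
and $\beta_s\le1$ by \eqref{choice}.

\begin{defn*}
Let $I$ be an interval of $L_s$ integers. A point $a\in I$ is an \emph{$s$-cut} of
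$I$ if, for all $\psi$ and $z$,
\begin{equation}\label{cut}
\|\Phi_a\psi\|\le\alpha_s\|\psi\|+\beta_s\|P_I(\bF-z)\psi\| .
\end{equation}
\end{defn*}

\begin{lem}\label{Two}
Let $a<b$ be $s$-cuts of intervals $I$ and $I'$, and let $P=P_{(a,b]}$. Then
\begin{equation}\label{comm}
\|(\bF-z)P\psi-P(\bF-z)\psi\|
\le2\alpha_s\|\psi\|+2\|P_{I\cup I'}(\bF-z)\psi\| .
\end{equation}
If, moreover, $I\cup I'$ is contained in an interval $\Lambda$ which is not
$(E,\eta_s)$-resonant, then
\begin{equation}\label{small}
\eta_s\|P\psi\|\le2\alpha_s\|\psi\|+3\|P_\Lambda(\bF-z)\psi\| .
\end{equation}
\end{lem}

\begin{proof}
Since $[\bF,P]=\Phi_b-\Phi_a$, inequality \eqref{comm} follows from \eqref{cut}.
For \eqref{small}, apply \eqref{nonres} to $P\psi$, which is supported in
$\Lambda$, and use \eqref{comm}.
\end{proof}

\begin{prop}\label{Cuts}
For every $s\ge0$, every interval of $L_s$ integers disjoint from $[-R,R]$ has an
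$s$-cut.
\end{prop}

\begin{proof}
For $s=0$ any point will do, because $\|\Phi_a\|\le\epsilon=\alpha_0$. Assume the
claim for $s$, and let $I$ be an interval of $L_{s+1}=12L_s$ integers disjoint
from $[-R,R]$.

Divide $I$ into twelve consecutive blocks of $L_s$ integers. The union of the
first five blocks and the union of the last five satisfy \eqref{geometry}. By the
choice of $R$, one of these two unions is not $(E,\eta_s)$-resonant. Call its
blocks $B_1,\dots,B_5$, from left to right, and take $s$-cuts $a$ of $B_1$, $c$ of
$B_3$ and $b$ of $B_5$. We show that $c$ is an $(s+1)$-cut of $I$.

Put $\psi'=P_{(a,b]}\psi$, $\psi''=\psi-\psi'$ and $\rho=\|P_I(\bF-z)\psi\|$. By
\eqref{small},
\[
\alpha_s\|\psi'\|\le\theta_s^2\,(2\alpha_s\|\psi\|+3\rho).
\]
The support of $\psi''$ is at distance at least $L_s$ from $B_3$. Therefore
\eqref{V} gives
\begin{align*}
\|\Phi_c\psi''\|&=\|P_{>c}\bV P_{\le a}\psi-P_{\le c}\bV P_{>b}\psi\|
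\le\epsilon L_s^{-r}\|\psi\|,\\
\|P_{B_3}(\bF-z)\psi'\|&\le\rho+\|P_{B_3}\bV\psi''\|
\le\rho+\epsilon L_s^{-r}\|\psi\| .
\end{align*}
Applying \eqref{cut} for the cut $c$ to the vector $\psi'$, we obtain
\begin{align*}
\|\Phi_c\psi\|
&\le\alpha_s\|\psi'\|+\beta_s\|P_{B_3}(\bF-z)\psi'\|+\|\Phi_c\psi''\|\\
&\le(2\theta_s^2\alpha_s+2\epsilon L_s^{-r})\|\psi\|+(\beta_s+3\theta_s^2)\rho .
\end{align*}
The coefficient of $\rho$ is $\beta_{s+1}$. That of $\|\psi\|$ equals
$(2\theta_s^2+2L_0^{-r})\alpha_s$, which is at most $12^{-r}\alpha_s=\alpha_{s+1}$
by \eqref{choice}.
\end{proof}

\section{Resonant energies}\label{Sec:Energies}

Consider the central intervals $C_s=(-2L_s,2L_s]$ and the sets
\[
\EE_s=\{E\in\WW;\ C_s\text{ is not }(E,\gamma_s)\text{-resonant}\},
\]
which are closed in $\WW$. We show that these sets have small spectral measure,
and that an energy avoiding all but finitely many of them is an eigenvalue.

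\begin{lem}\label{Rare}
Let $\phi\in\KK$ be a unit vector of finite support and $\nu$ its spectral measure
with respect to $\bF$. Then $\nu(\EE_s)\le\const\theta_s$ for all large $s$.
\end{lem}

\begin{proof}
Take $s$ so large that $L_s>R$ and $\phi$ is supported in $(-L_s,L_s]$. Write
$\alpha=\alpha_s$ and $\gamma=\gamma_s$, so that $\alpha\le\gamma/24$.

Let $E\in\EE_s$. By Proposition~\ref{Cuts} there are $s$-cuts $a$ of
$(-2L_s,-L_s]$ and $b$ of $(L_s,2L_s]$. The vector $\phi$ vanishes on these two
intervals, and $P=P_{(a,b]}$ satisfies $P\phi=\phi$. For $y>0$ put
$u_y=(\bF-E-iy)^{-1}\phi$. Then \eqref{comm} gives
\begin{equation}\label{resolvent}
\|(\bF-E-iy)Pu_y-\phi\|\le2\alpha\|u_y\| .
\end{equation}
Consequently
\[
\|Pu_y-u_y\|\le\frac{2\alpha}{y}\|u_y\|,\qquad
\|(\bF-E)Pu_y-\phi\|\le(y+2\alpha)\|u_y\| .
\]
Now put $y=4\alpha$, $u=u_y$ and $v=u_\gamma$. The first inequality shows that
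$\|Pu\|\ge\frac12\|u\|$. The vector $P(u-v)$ is supported in $C_s$, which is not
$(E,\gamma)$-resonant. Using the second inequality for both $u$ and $v$, so that
$\phi$ cancels, we get
\[
\gamma\big(\tfrac12\|u\|-\|v\|\big)\le\|(\bF-E)P(u-v)\|
\le6\alpha\|u\|+(\gamma+2\alpha)\|v\| .
\]
Hence $\|u\|\le9\|v\|$, and the spectral theorem yields
\begin{equation}\label{local}
\nu([E-y,E+y])\le2y^2\|u\|^2\le162\,y^2\int\frac{d\nu(x)}{(x-E)^2+\gamma^2}\,.
\end{equation}

Choose a maximal family of points $E_j\in\EE_s$ at mutual distances at least $y$.
The intervals $[E_j-y,E_j+y]$ cover $\EE_s$. Since $y\le\gamma/6$, for every real
$x$ we have
\[
\sum_j\frac1{(x-E_j)^2+\gamma^2}\le2\sum_{l\ge0}\frac1{l^2y^2+\gamma^2}
\le\frac2{\gamma^2}+\frac{\pi}{y\gamma}\le\frac4{y\gamma}\,.
\]
Summing \eqref{local} over $j$ gives
$\nu(\EE_s)\le648\,y/\gamma=\const\theta_s$.
\end{proof}

\begin{lem}\label{Eigen}
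If $E\in\WW$ belongs to only finitely many of the sets $\EE_s$, then $E$ is an
eigenvalue of $\bF$.
\end{lem}

\begin{proof}
Choose $s_0$ such that $L_{s_0}>R$ and $E\notin\EE_s$ for all $s\ge s_0$. For such
$s$ the interval $C_s$ is $(E,\eta_s)$-resonant, because $\gamma_s\le\eta_s$. Each
of the intervals
\[
(-61L_s,-4L_s]\quad\text{and}\quad(4L_s,61L_s]
\]
is disjoint from $[-R,R]$ and forms with $C_s$ a pair satisfying
\eqref{geometry}. So neither of them is $(E,\eta_s)$-resonant. In each of them
take $s$-cuts of the first and of the last block of $L_s$ integers, and apply
\eqref{small}. For all $\psi\in\Dom\bF$ this gives
\begin{equation}\label{annulus}
\eta_s\|P_{A_s}\psi\|\le4\alpha_s\|\psi\|+6\|(\bF-E)\psi\| ,
\end{equation}
where $A_s=(-5L_{s+1},-5L_s]\cup(5L_s,5L_{s+1}]$. The sets $A_s$, $s\ge s_0$,
partition the complement of $C=(-5L_{s_0},5L_{s_0}]$.

For $t\ge s_0$ let $\xi_t$ be a unit vector supported in $C_t$ with
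$\|(\bF-E)\xi_t\|<\gamma_t$. If $s_0\le s\le t$, then $\gamma_t\le\gamma_s$, and
\eqref{annulus} gives $\|P_{A_s}\xi_t\|\le10\,\theta_s$. If $s>t$, then
$P_{A_s}\xi_t=0$. By \eqref{choice},
\[
\|P_C\xi_t\|\ge1-10\sum_s\theta_s\ge\frac12\,.
\]

Pass to a subsequence along which $\xi_t$ converges weakly to a vector $\xi$. The
vectors $(\bK-i)\xi_t$ are bounded, and $P_C(\bK-i)^{-1}$ is compact because $H$
has discrete spectrum. Hence $P_C\xi_t\to P_C\xi$ in norm, and $\xi\ne0$. Finally,
for every $\chi\in\Dom\bF$,
\[
\langle\xi,(\bF-E)\chi\rangle=\lim\,\langle(\bF-E)\xi_t,\chi\rangle=0 .
\]
Since $\bF$ is self-adjoint, $\xi\in\Dom\bF$ and $\bF\xi=E\xi$.
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{Strong}}\label{Sec:Proof}

\begin{proof}[Proof of Theorem \ref{Strong}]
Let $\omega\in\Omega$ have the property of Proposition~\ref{Good}, and let $\nu$
be the spectral measure of a unit vector $\phi$ of finite support. Let $\WW$ be a
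bounded interval. By Lemma~\ref{Rare} and the Borel--Cantelli lemma, $\nu$-almost
every $E\in\WW$ belongs to only finitely many sets $\EE_s$. By Lemma~\ref{Eigen},
every such $E$ is an eigenvalue.

As $\WW$ is arbitrary, $\nu$ is carried by the countable set of eigenvalues, so
$\phi$ lies in the closed span of the eigenvectors. Vectors of finite support are
dense in $\KK$, and therefore $\bF$ has pure point spectrum. This holds for almost
every $\omega\in\Omega$, and countably many sets $\Omega$ cover the positive
half-line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $\mu_{mn}\ge M_mM_n$, condition \eqref{H} holds with $D=J/2$.

To verify \eqref{V}, let $\dist(A,B)=\ell\ge1$. The blocks of $P_A\bV P_B$ are the
operators $V_{k-l,n,m}$ with $k\in A$ and $l\in B$, so that $|k-l|\ge\ell$. For
fixed $(k,n)$ the sum of their norms is at most $\epsilon_V\ell^{-r}$. The same is
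true for fixed $(l,m)$, because $(V_{k-l,n,m})^*=V_{l-k,m,n}$. Schur's test gives
$\|P_A\bV P_B\|\le\epsilon_V\ell^{-r}$, and in the same way
$\|\bV\|\le\epsilon_V$. Thus \eqref{V} holds with any $\epsilon>\epsilon_V$.

Theorem~\ref{Strong} now provides a set $\Omega_\infty\subset\Omega_0$ of
frequencies with pure point spectrum such that $|\Omega_\infty|=|\Omega_0|$. Hence
the assertion holds for any choice of positive constants $\epsilon_\star$ and
$\delta_\star$.
\end{proof}

\section{Concluding remarks}\label{Sec:Remarks}

The proof in \cite{DLSV} constructs a unitary operator which diagonalises
$\bK+\bV$. For this it needs a directed sequence of Banach algebras and its
inductive limit, a commutator equation at every step, Lipschitz estimates in
$\omega$ for all the iterates, and control of domains in the limit. None of this
is used above. What remains of the Newton scheme is the term
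$2\theta_s^2\alpha_s=2\alpha_s^2/\eta_s$ in the proof of Proposition~\ref{Cuts}.

The frequency is varied only in Lemma~\ref{Wegner}, which concerns compressions of
the original operator and is independent of the induction. Their dependence on
$\omega$ is monotone for any $V$. This is why the perturbation need not be small,
and why the Borel--Cantelli lemma leaves a set of full measure. The condition
$r>\sigma$ has a simple meaning: a cut on the scale $L$ costs $L^{-r}$, while
double resonances can be excluded down to a distance of about $L^{-\sigma}$.

The argument also gives decay of the eigenvectors. Let $\psi$ be a unit
eigenvector with eigenvalue $E$, and let $P$ be as in the proof of
Lemma~\ref{Rare}. Then $\|(\bF-E)P\psi\|\le2\alpha_s$ by \eqref{comm}, while
$\|P\psi\|\to1$ as $s\to\infty$. So $C_s$ is $(E,\eta_s)$-resonant for large $s$,
which is all that was needed for \eqref{annulus}. We get
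$\|P_{A_s}\psi\|\le\const L_s^{\tau-r}$. Letting $\tau$ decrease to $\sigma$ along
a sequence, we find that, for almost every $\omega$, all eigenvectors satisfy
\[
\sum_{k\in\Z}|k|^{2\kappa}\|\psi_k\|^2<\infty
\qquad\text{for }0<\kappa<r-\sigma .
\]

The KAM method retains an advantage when $V$ is small. Beyond Theorem~\ref{Main},
it provides a diagonalising operator close to the identity and, as remarked in
\cite{DLSV}, bounds on the eigenprojectors in a weighted Schur--Holmgren norm. We
make no claim about these additional properties.

\end{document}
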